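\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ltd}{\mathcal{L}_{td}}
\newcommand{\fol}{\mathbb{F}\mathrm{ol}}

\begin{document}
\title{Stability of logarithmic foliations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cerveau and Lins Neto that products of logarithmic 1-forms fill irreducible components of the space of foliations of codimension $p\le n-2$ on $\PP^n$. The proof also shows that these components are generically reduced.
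\end{abstract}

\maketitle
\tableofcontents

\section{Definitions and results}

Let $\beta$ be a meromorphic form with at most simple poles along a hypersurface $X$, and no other poles. It is \emph{logarithmic along a component} $(x=0)$ of $X$ if $dx\wedge\beta$ has no pole along that component, and \emph{logarithmic} if this holds for every component. When $X$ has normal crossings, the logarithmic $q$-forms are the sections of the vector bundle $\Omega^q(\log X)=\bigwedge^q\Omega^1(\log X)$.

\begin{definition}
Holomorphic functions $f_1,\dots,f_r$ vanishing at the origin \emph{cross normally outside $0$} if, at every point $z\ne0$, those that vanish at $z$ have independent differentials.
\end{definition}

This is the condition called ``strictly ordinary singularities'' in \cite{CL}. By Bertini's theorem it holds for general homogeneous polynomials.

\medskip
\noindent{\bf Notation.} For $J=\{j_1<\dots<j_q\}$ we write $\frac{df_J}{f_J}=\frac{df_{j_1}}{f_{j_1}}\wedge\dots\wedge\frac{df_{j_q}}{f_{j_q}}$. If $f_1,\dots,f_r$ are homogeneous polynomials on $\C^{n+1}$ of degrees $d_1,\dots,d_r\ge1$, we set $F=f_1\cdots f_r$, $X_j=(f_j=0)\subset\PP^n$, $X=\bigcup_jX_j$ and
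\[
L=\Big\{\sum_j\mu_j\frac{df_j}{f_j}\ \Big|\ \mu_j\in\C,\ \sum_j\mu_jd_j=0\Big\}.
\]
The radial vector field of $\C^{n+1}$ is denoted by $R$.

\medskip
The following normal form is known (\cite[Corollary 1]{CL}, see also \cite{GA}). We prove it again in \S\ref{s:2}.

\begin{prop}\label{p:1}
Assume that $f_1,\dots,f_r$ cross normally outside $0$. Then the natural map $\bigwedge^qL\to H^0(\PP^n,\Omega^q(\log X))$ is injective for $q\le n$ and bijective for $q\le n-1$.
\end{prop}

We pass to foliations of codimension $p\ge1$ and dimension $k=n-p$. Fix $d_1,\dots,d_r$ and put $D=\sum_jd_j-p-1$. Let $V$ be the space of $p$-forms $\omega$ on $\C^{n+1}$ with homogeneous coefficients of degree $D+1$ and $i_R\omega=0$. The integrable forms make up the subscheme $\I\subset V$ defined by the Pl\"ucker and Frobenius equations (cf.\ \cite{Me}):
\begin{equation}\label{e:int}
i_v\omega\wedge\omega=0,\qquad i_v\omega\wedge d\omega=0,\qquad\forall\,v\in\textstyle\bigwedge^{p-1}\C^{n+1}.
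\end{equation}
The space $\fol(D;k,n)$ of foliations of degree $D$ and dimension $k$ is the open subset of $\PP(\I)$ where the zero set of $\omega$ has codimension $\ge2$.

\begin{definition}
Let $P$ be the vector space of data $(f_1,\dots,f_r,\lambda)$, where $f_j$ is homogeneous of degree $d_j$ and $\lambda=(\lambda_{sj})$ is a $p\times r$ matrix with $\sum_j\lambda_{sj}d_j=0$ for all $s$. The formula
\[
\Phi(f_1,\dots,f_r,\lambda)=F\,\theta_1\wedge\dots\wedge\theta_p,\qquad\theta_s=\sum_j\lambda_{sj}\frac{df_j}{f_j},
\]
defines a polynomial map $\Phi\colon P\to\I$. We denote by $\Ltd(d_1,\dots,d_r;k,n)$ the set of points of $\fol(D;k,n)$ represented by a form in $\Phi(P)$.
\end{definition}

Since $P$ is irreducible, the closure of this set does not change if the data are required to be generic, as they are in \cite{CL}. Our aim is the following statement, whose first assertion is the stability theorem of Cerveau and Lins Neto \cite[Theorem 5]{CL}.

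\begin{thm}\label{t:1}
If $k\ge2$ and $r\ge p+2$ then, for all $d_1,\dots,d_r\ge1$, the set $\overline{\Ltd(d_1,\dots,d_r;k,n)}$ is an irreducible component of $\fol(D;k,n)$. Moreover, the scheme $\fol(D;k,n)$ is generically reduced along it.
\end{thm}

We will show that, at one well chosen point, every tangent vector to $\I$ is in the image of $d\Phi$. First we move the hypersurfaces $X_j$, one at a time, until the tangent vector becomes a logarithmic form. Proposition \ref{p:1} then shows that what is left is a variation of $\lambda$.

\begin{rem}
The case $p=1$ is due to Calvo-Andrade \cite{CA}; other proofs of it are in \cite{CGM}, \cite{Pe} and \cite{MP}. The analogous statement for $r=p+1$ is proved in \cite{CPV}. The method of computing the tangent space is that of \cite{CP} and \cite{CPV}. For $r\ge p+2$ it was carried out by Cukierman, Gargiulo Acea and Massri \cite{CGM} when $p=1$, and by Gargiulo Acea \cite{GA} when $p=2$ and $d_i+d_j<\sum_{l\ne i,j}d_l$ for all $i\ne j$. In the remaining cases the generic reducedness is, to our knowledge, new.
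\end{rem}

\begin{rem}
From \cite{CL} we take the idea of working near an intersection of $p+1$ polar components, with non-resonant eigenvalues in the Poincar\'e domain, and of extending to $\PP^n$ what is found there. For $p=1$, invariant hypersurfaces are extended from such a neighborhood in \cite{Pe}. What we add is the first order computation of claim \ref{c:1}, which is the same for all $p$, $n$ and $d_j$. It makes unnecessary the reduction to dimension two, the stability of Kupka and generalized Kupka singularities, the linearization with parameters and the theorems of Barth and Rossi, all of which are used in \cite{CL}. No result of \cite{CL} is used below.
\end{rem}

The proof of proposition \ref{p:1} also leads quickly to the local normal form of \cite[Theorem 1]{CL}. It is not needed for theorem \ref{t:1}, and we prove it in the appendix.

\begin{thm}\label{t:2}
Let $\eta$ be a germ at $0\in\C^N$ of closed logarithmic $p$-form, $1\le p\le N-2$, with poles in $X=(f_1\cdots f_r=0)$, where the $f_j$ cross normally outside $0$. Then $\eta=\sum_{|J|=p}\lambda_J\frac{df_J}{f_J}+d\zeta$, where $\lambda_J\in\C$ and $\zeta$ is logarithmic with poles in $X$. In particular, $\eta=d\zeta$ if $r<p$.
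\end{thm}

\section{Normal forms}\label{s:2}

\subsection{Preliminaries}
Let $B\subset\C^N$ be a ball centered at $0$ and $B^*=B\setminus\{0\}$. We use the classical vanishing (cf.\ \cite{Sc})
\begin{equation}\label{e:van}
H^j(B^*,\OO)=0,\qquad1\le j\le N-2.
\end{equation}

\begin{lemma}\label{l:1}
Let $f_1,\dots,f_r\in\OO(B)$ cross normally outside $0$ and let $q\le N-2$. Every logarithmic $q$-form on $B^*$ with poles in $X=(f_1\cdots f_r=0)$ can be written as $\sum_{|J|\le q}\beta_J\wedge\frac{df_J}{f_J}$, with $\beta_J$ holomorphic on $B$.
\end{lemma}

\begin{proof}
On $B^*$ the trivial bundle $C=\Omega^1\oplus\OO^r$ maps onto $\Omega^1(\log X)$ by $(\beta,g)\mapsto\beta+\sum_jg_j\,df_j/f_j$. The $r$ sections $(df_j,-f_je_j)$ lie in the kernel and are independent at every point. Counting ranks, the kernel is a trivial bundle $A$. The $q$-th exterior power of $0\to A\to C\to\Omega^1(\log X)\to0$ is the exact complex
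\begin{equation}\label{e:res}
0\to C_q\to\dots\to C_0\to\Omega^q(\log X)\to0,\qquad C_j=\mathrm{Sym}^jA\otimes\textstyle\bigwedge^{q-j}C,
\end{equation}
in which every $C_j$ is trivial. The obstructions to lifting a section of $\Omega^q(\log X)$ to $C_0=\bigwedge^qC$ lie in $H^j(B^*,C_j)$, $1\le j\le q$, and vanish by \eqref{e:van}. The coefficients of a lift extend to $B$ by Hartogs' theorem.
\end{proof}

This presentation of $\Omega^1(\log X)$ is the local form of a sequence due to Ancona \cite[Theorem 4.3]{An}. For hyperplane arrangements, exterior powers of such presentations are used in \cite{MS}.

\subsection{Proof of proposition \ref{p:1}}
If $|J|=q\le n$, some point of $\bigcap_{j\in J}X_j$ lies on no other component of $X$. The iterated residue of $\sum_{|K|=q}\mu_K\,df_K/f_K$ at this point is $\mu_J$. So the forms $df_J/f_J$, $|J|=q$, are linearly independent, which gives the injectivity.

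Let $q\le n-1$, and write the pull-back $\alpha$ to $\C^{n+1}$ of a logarithmic $q$-form on $\PP^n$ as in lemma \ref{l:1}. Both $\alpha$ and the $df_j/f_j$ are invariant under $z\mapsto tz$. Letting $t\to0$ we get $\alpha=\sum_{|J|=q}\beta_J(0)\,df_J/f_J$. By the independence just proved, $i_R\alpha=0$ says that the $q$-vector $(\beta_J(0))$ has zero contraction with $(d_1,\dots,d_r)$. This means that $\alpha\in\bigwedge^qL$. \qed

\section{Proof of theorem \ref{t:1}}

\subsection{The base point and the linearized equations}
Fix $f_1,\dots,f_r$ crossing normally outside $0$, and set
\[
\theta_s=\frac{df_s}{f_s}-\sum_{j>p}a_{sj}\frac{df_j}{f_j},\qquad a_{sj}>0,\qquad\sum_{j>p}a_{sj}d_j=d_s\qquad(1\le s\le p).
\]
Each row of $(a_{sj})$ ranges over an open simplex of dimension $r-p-1\ge1$, on which no entry, and no difference of two entries, is constant. By avoiding countably many proper affine subspaces we can therefore arrange that:
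\begin{itemize}
\item[(I).] For each $j>p$ the numbers $1,a_{1j},\dots,a_{pj}$ are independent over $\mathbb{Q}$.
\item[(II).] The residues of $(\theta_1,\dots,\theta_p)$ along $X_1,\dots,X_r$ are pairwise distinct non-zero vectors of $\C^p$.
\end{itemize}
Let $\Theta\subset L$ be the span of the $\theta_s$. Put $\eta=\theta_1\wedge\dots\wedge\theta_p$ and $\omega=F\eta$.

Divide by $F$ the Zariski tangent space $T_\omega\I\subset V$ and the image of $d\Phi$ at the chosen data, and call the results $T$ and $T_0$. Thus $T_0\subset T$, and their elements are rational $p$-forms on $\PP^n$ with at most simple poles along $X$. We will prove that $T=T_0$.

Let $\alpha\in T$. The system \eqref{e:int} is preserved when a form is multiplied by a function, so $\eta+t\alpha$ satisfies it modulo $t^2$. Since $d\eta=0$, this gives
\[
i_v\alpha\wedge\eta+i_v\eta\wedge\alpha=0,\qquad i_v\eta\wedge d\alpha=0.
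\]
At a general point, $i_v\eta$ takes every value in the span of the $\theta_s$. Taking the wedge product of the first equation with an element of $\Theta$, we obtain
\begin{equation}\label{e:lin}
\theta\wedge\theta'\wedge\alpha=0,\qquad\theta\wedge d\alpha=0,\qquad\forall\,\theta,\theta'\in\Theta.
\end{equation}

\subsection{Moving one component of the pole divisor}
Fix $i\in\{1,\dots,r\}$. Choose a basis $\tau,\tau_2,\dots,\tau_p$ of $\Theta$ whose residues along $X_i$ are $1,0,\dots,0$. Put $\sigma=\tau_2\wedge\dots\wedge\tau_p$ (with $\sigma=1$ if $p=1$), so that $\eta=c\,\tau\wedge\sigma$, $c\in\C^*$. For a meromorphic function $u$ define
\[
\Delta(u)=(du+u\,\tau)\wedge\sigma.
\]
Let $g$ be homogeneous of degree $d_i$ and $u=g/f_i$. Replacing $f_i$ by $f_i+tg$ turns $F$ into $(1+tu)F$ and $\tau$ into $\tau+d\log(1+tu)$, and leaves $\sigma$ unchanged. The derivative of $\omega$ at $t=0$ is $cF\Delta(u)$. Hence $\Delta(g/f_i)\in T_0$. Clearly this form is logarithmic along every $X_j$ with $j\ne i$.

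\begin{lemma}\label{l:2}
For every $\alpha\in T$ there is a homogeneous polynomial $g$ of degree $d_i$ such that $\alpha-\Delta(g/f_i)$ is logarithmic along $X_i$.
\end{lemma}

Put $h=\max(i,p+1)$ and $S=X_1\cap\dots\cap X_p\cap X_h$. This is a smooth complete intersection of dimension $k-1\ge1$ contained in $X_i$. We first solve the problem near each of its points.

\begin{claim}\label{c:1}
At every $y\in S$ there is a germ $u$, with at most a simple pole along $X_i$ and no other pole, such that $\alpha-\Delta(u)$ is logarithmic along $X_i$. It is unique up to the addition of a holomorphic germ.
\end{claim}

\begin{proof}
Take coordinates $x_1,\dots,x_n$ centered at $y$ in which the components of $X$ through $y$ are coordinate hyperplanes, $X_i=(x_1=0)$ and $S=(x_1=\dots=x_{p+1}=0)$. Let $W$ be the $\C$-span of $dx_1/x_1,\dots,dx_n/x_n$. Each $\theta_s$ is the sum of an element of $W$ and the differential of a holomorphic germ $\phi_s$. After multiplying the coordinate that defines $X_s$ by $e^{\phi_s}$, $1\le s\le p$, we have $\Theta\subset W$.

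The forms of $\Theta$ vanish on the vector field $E=\sum_{j\le p+1}\rho_jx_j\,\partial/\partial x_j$, where $\rho_j=a_{sh}$ if $x_j$ defines $X_s$, $s\le p$, and $\rho_j=1$ if $x_j$ defines $X_h$. For $m\in\mathbb{Z}^n$ put $w_m=d(x^m)/x^m\in W$. Let $M$ be the set of $m$ with $m_1=-1$ and $m_j\ge-1$ for all $j$. For $m\in M$ the number $w_m(E)=\sum_{j\le p+1}\rho_jm_j$ is non-zero by (I). As the $\rho_j$ are positive, only finitely many of these numbers lie below any given bound. So there is $\epsilon>0$ with
\begin{equation}\label{e:eps}
|w_m(E)|\ge\epsilon,\qquad\forall\,m\in M.
\end{equation}

Expand $\alpha=\sum_mx^m\alpha_m$, with $\alpha_m\in\bigwedge^pW$. Since $\alpha$ has at most simple poles along $X$, its non-zero terms satisfy:
\begin{itemize}
\item[($*$)] $m_j\ge-1$ for all $j$; and if $m_j=-1$ then $(x_j=0)$ is a component of $X$ and $\alpha_m$ does not involve $dx_j/x_j$.
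\end{itemize}
A form with this property is logarithmic along $X_i$ exactly when it has no term with $m_1=-1$. Note also that $\Delta(x^m)=x^m(w_m+\tau)\wedge\sigma$.

Fix $m\in M$, and let $W'$ be the span of the $dx_j/x_j$ with $j\ne1$. Then $\alpha_m\in\bigwedge^pW'$, and the $p$ forms $w_m+\tau,\tau_2,\dots,\tau_p$ lie in $W'$, whereas $\tau\notin W'$. The coefficients of $x^m$ in \eqref{e:lin} give $\tau\wedge w_m\wedge\alpha_m=0$ and $\tau\wedge\tau_s\wedge\alpha_m=0$. The product with $\tau$ is injective on $\bigwedge W'$, so
\[
(w_m+\tau)\wedge\alpha_m=0,\qquad\tau_s\wedge\alpha_m=0\quad(2\le s\le p).
\]
These $p$ forms are independent, because the $\tau_s$ are independent and vanish on $E$, while $w_m+\tau$ does not. Hence there is a unique $c_m\in\C$ with
\[
\alpha_m=c_m\,(w_m+\tau)\wedge\sigma.
\]

Set $u=\sum_{m\in M}c_mx^m$. Contracting with $E$ gives $i_E\alpha_m=c_m\,w_m(E)\,\sigma$. By \eqref{e:eps} we get $|c_m|\le\mathrm{const}\cdot\|\alpha_m\|$, so $x_1\cdots x_n\,u$ is a convergent power series.

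Suppose that $c_m\ne0$ and $m_j=-1$ for some $j\ne1$. By ($*$) the non-zero product $(w_m+\tau)\wedge\sigma$ does not involve $dx_j/x_j$, so none of its factors does. Then $\tau,\tau_2,\dots,\tau_p$ have residues $1,0,\dots,0$ along the component $(x_j=0)$, as they do along $X_i$. This contradicts (II). Thus $x_1u$ is holomorphic.

Finally, if $u'=\sum_mc'_mx^m$ is any germ with $x_1u'$ holomorphic, then $\alpha-\Delta(u')$ is logarithmic along $X_i$ if and only if $c'_m=c_m$ for all $m\in M$. This gives both existence and uniqueness.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:2}]
By the uniqueness in claim \ref{c:1}, the germs $(f_iu)|_{X_i}$ glue to a holomorphic section $\gamma$ of $\OO_{X_i}(d_i)$ defined near $S$. We show that $\gamma$ is the restriction of a polynomial. This is an easy case of the Lefschetz theorem for formal sections (cf.\ \cite[Ch.\ IV]{H2}), and the argument is as follows.

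Inside $X_i$, the manifold $S$ is cut out transversely by the $p$ polynomials among $f_1,\dots,f_p,f_h$ other than $f_i$. Denote by $f^\nu$ the monomials in these polynomials. If $\gamma$ vanishes to order $\ge\ell$ along $S$, its term of order $\ell$ is
\[
\sum_{|\nu|=\ell}\gamma_\nu f^\nu,\qquad\gamma_\nu\in H^0\big(S,\OO_S(d_i-\deg f^\nu)\big).
\]
On a complete intersection of positive dimension, every section of $\OO(e)$ is the restriction of a homogeneous polynomial of degree $e$, and is zero if $e<0$ \cite[Ex.\ III.5.5]{H1}. So we can raise the order of $\gamma$ by subtracting a polynomial of degree $d_i$, and once $\ell>d_i$ there is nothing to subtract. After finitely many steps we find $g$ such that $\gamma-g|_{X_i}$ vanishes to infinite order along $S$, and hence vanishes near $S$.

Thus $u-g/f_i$ is holomorphic at each point of $S$, and $\alpha-\Delta(g/f_i)$ is logarithmic along $X_i$ near $S$. Since $X_i$ is irreducible, the same holds along all of $X_i$.
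\end{proof}

\subsection{End of the proof of theorem \ref{t:1}}
Let $\alpha\in T$ and apply lemma \ref{l:2} for $i=1,\dots,r$. Each correction lies in $T_0$ and is logarithmic along the other components. So, modulo $T_0$, we may assume that $\alpha$ is logarithmic.

By proposition \ref{p:1} we have $\alpha\in\bigwedge^pL$ and, since $p+2\le n$, the relations $\theta_s\wedge\theta_{s'}\wedge\alpha=0$ of \eqref{e:lin} hold in $\bigwedge^{p+2}L$. Complete $\theta_1,\dots,\theta_p$ to a basis of $L$. The relations say that each monomial of $\alpha$ omits at most one of the $\theta_s$. Therefore
\[
\alpha=\sum_{s=1}^p\theta_1\wedge\dots\wedge\theta_{s-1}\wedge\xi_s\wedge\theta_{s+1}\wedge\dots\wedge\theta_p,\qquad\xi_s\in L.
\]
This is the variation of $\eta$ produced by $\theta_s\mapsto\theta_s+t\xi_s$, so $\alpha\in T_0$. We have proved that $T=T_0$.

Let $Z=\overline{\Phi(P)}\subset\I$, an irreducible cone. The rank of $d\Phi$ is everywhere at most $\dim Z$, so
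\[
\dim Z\le\dim_\omega\I\le\dim T=\dim T_0\le\dim Z.
\]
Hence $\I$ is smooth at $\omega$, and $Z$ is its irreducible component through $\omega$.

It remains to see that $\PP(Z)$ meets the open set $\fol(D;k,n)$. Suppose that $\omega$ vanishes on an irreducible hypersurface $H\subset\PP^n$. Since $\dim S\ge1$, $H$ contains a point $y\in S$. In the coordinates of claim \ref{c:1}, $\eta$ is a non-zero element of $\bigwedge^pW$, so it has no zeros outside $X$ near $y$. Thus $H=X_j$ for some $j$, and $\eta$ has no pole along $X_j$. But by (II) some $df_J/f_J$ with $j\in J$ occurs in $\eta$, so the corresponding iterated residue is non-zero. This contradiction shows that $[\omega]\in\fol(D;k,n)$ and proves theorem \ref{t:1}. \qed

\section{Appendix. Proof of theorem \ref{t:2}}

Take a small ball $B$ and put $U=B^*\setminus X$. By \eqref{e:van} and \eqref{e:res},
\[
H^j(B^*,\Omega^q(\log X))=0\qquad\text{for } j\ge1,\ j+q\le N-2.
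\]
The hypercohomology of $\Omega^\bullet(\log X)$ on $B^*$ is $H^*(U,\C)$ \cite[3.1.8]{De}. In the associated spectral sequence, the vanishing above shows that no non-zero higher differential reaches $E_2^{p,0}$. So a closed logarithmic $p$-form with zero class in $H^p(U,\C)$ equals $d\zeta$, with $\zeta$ logarithmic on $B^*$, hence on $B$ by Hartogs' theorem.

It now suffices to show that the $df_J/f_J$, $|J|=p$, span $H^p(U,\C)$ (see \cite{DL} for the topology of such complements). Let $Y$ be the common zero set in $B^*$ of some of the $f_j$, possibly none, with $\dim Y=e\ge2$. Remove from $Y$ some of the other hypersurfaces $(f_j=0)$. We assert that the cohomology of what remains is spanned, in degrees $q\le e-2$, by products of the corresponding $df_j/f_j$.

We use induction on the number of hypersurfaces removed. If there are none, this is Hamm's theorem \cite{Ha} that the link of an isolated complete intersection singularity of dimension $e$ is $(e-2)$-connected. The case $q=0$ is clear. For $q\ge1$, removing one more hypersurface $Y''=Y'\cap(f_j=0)$ from $Y'$ gives the exact Gysin sequence
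\[
H^q(Y')\to H^q(Y'\setminus Y'')\xrightarrow{\ \mathrm{Res}\ }H^{q-1}(Y'').
\]
The induction hypothesis applies to both ends, and $\frac{df_j}{f_j}\wedge\frac{df_J}{f_J}$ has residue $\frac{df_J}{f_J}\big|_{Y''}$. The assertion follows, and the case $Y=B^*$, $q=p$ gives the theorem. \qed

\end{document}
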